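# Pearson's hypersurface by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Améndola, Faugère and Sturmfels showed by computer that the first six moments of a mixture of two Gaussians satisfy an equation of degree 39, with partial degrees 25, 33, 32, 23, 17, 12, 9 and with 31154 terms. We give a closed formula for this equation and prove all eight degree statements by hand. We also prove by hand that its monomials lie in an explicit set of exactly 31154 elements. We do not give a hand proof that all 31154 remaining coefficients are nonzero.

## 1. Introduction

Write a moment vector as $M(t)=\sum_{j=0}^6 m_jt^j/j!$ modulo $t^7$. Let $X\subset\mathbb C^7$ be the Zariski closure of the set of sums $e^{p(t)}+e^{q(t)}$ with $\deg p,\deg q\le2$. It is the cone over the secant variety $\sigma_2(\mathcal G_{1,6})\subset\mathbb P^6$.

### Previous results

Pearson [P] reduced the recovery of a mixture from five moments to an equation of degree nine. Lazard [L] used Gröbner bases to show that six moments determine the mixture rationally. The main theorem of [AFS] is the following.

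> The defining polynomial $P$ of $X$ is a sum of 31154 monomials of degree 39. Its degrees in $m_0,\dots,m_6$ are $25,33,32,23,17,12,9$.

The proof in [AFS] eliminates two unknowns from three equations by computer and removes an extraneous factor. It then expands the resulting 195-term polynomial in the moments and inspects the output. The degree 39 was recomputed numerically in [ARS]. I know of no earlier proof without a computer.

### What is new

On the chart $m_0=1$, define the cumulants by $\log M=\sum k_jt^j/j!$, and put $(a,b,c,d)=(k_3,k_4,k_5,k_6)$. Set

$$f=2v^3+bv-a^2,\qquad g=2v^3+3bv-4a^2,\qquad h=2av^3+cv^2-3abv+2a^3,$$

$$\Pi=fg^2+6h^2=8v^9+\dots+8a^6,$$

$$D(v,w)=\frac{(a-3w)(a^3+6a^2w-18aw^2-12w^3)}{v^3}-22a^2+12aw+72w^2+16v^3 .$$

**Theorem 1.** *Let $v_1,\dots,v_9$ be the roots of $\Pi$, let $w_i=-h(v_i)/g(v_i)$, and let $d_i=D(v_i,w_i)$. Then*

$$F=256\,a^5\prod_{i=1}^9(d-d_i)$$

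*is an irreducible polynomial in $a,b,c,d$. Written in moments and homogenized, it is the defining polynomial $P$ of $X$. The degree of $P$ is $39$, and its degrees in $m_0,\dots,m_6$ are $25,33,32,23,17,12,9$.*

**Theorem 2.** *The monomials of $P$ lie in an explicit set $S$, described in Section 6, with $|S|=31154$.*

**Where this falls short.** These theorems give every assertion of the theorem in [AFS] except one: that no monomial of $S$ has coefficient zero. That assertion still rests on the machine expansion reported in [AFS], which I have not repeated. No proof below uses it, or any other result of [AFS].

The method is to degenerate the mixture and see which polynomials must divide the extreme parts of $P$. It needs no Gröbner basis, and neither $F$ nor $P$ is ever expanded.

The polynomial $\Pi$ is Pearson's nonic. The coordinates of Section 2 and the compact form $fg^2+6h^2$ follow Hardt and Price [HP], and are rederived here. Reading an implicit equation from degenerations is the idea behind tropical implicitization [STY].

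## 2. Pearson's nonic

The cone $X$ is irreducible. It is stable under $t\mapsto\varepsilon t$ and under multiplication by $e^{\xi t+\eta t^2}$. The latter operation shifts $k_1,k_2$ arbitrarily and fixes $a,b,c,d$.

For a general mixture, the variance of a component is an affine function of its mean. So, up to a factor $e^{\xi t+\eta t^2}$,

$$M(t)=\mathbb E\,e^{Z(t+rt^2/2)},$$

where $Z$ has mean zero and takes two values, say $Z^2=sZ+v$. The function $\kappa(t)=\log\mathbb E e^{Zt}$ satisfies $\kappa''+\kappa'^2=s\kappa'+v$. Hence the cumulants $\kappa_2,\dots,\kappa_6$ of $Z$ are

$$v,\quad sv,\quad s^2v-2v^2,\quad s^3v-8sv^2,\quad s^4v-22s^2v^2+16v^3 .$$

Expanding $\kappa(t+rt^2/2)$ gives

$$\begin{aligned}
a&=\kappa_3+3r\kappa_2,& b&=\kappa_4+6r\kappa_3+3r^2\kappa_2,\\
c&=\kappa_5+10r\kappa_4+15r^2\kappa_3,& d&=\kappa_6+15r\kappa_5+45r^2\kappa_4+15r^3\kappa_3 .
\end{aligned}$$

Take $a$, $v$ and $w=rv$ as free parameters, so that $sv=a-3w$. Then

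$$bv=a^2-6w^2-2v^3,\qquad cv^2=(a-3w)(a^2+4aw-6w^2)-4v^3(2a-w),\qquad d=D(v,w). \tag{1}$$

The first two equations are equivalent to

$$6w^2=-f,\qquad gw=-h. \tag{2}$$

They imply $\Pi(v)=0$. In particular $v,w$ are algebraic over $\mathbb C(a,b,c)$, so $a,b,c$ are algebraically independent and $X$ is a hypersurface.

The polynomial $\Pi$ is irreducible. Indeed, as a quadratic in $c$ it has no root in $\mathbb C(a,b,v)$, because $f$ is not a square. It is primitive because its leading coefficient is $6v^4$ and $v\nmid\Pi$. Since $w=-h/g$, the field $\mathbb C(a,v,w)$ has degree 9 over $\mathbb C(a,b,c)$.

The extreme coefficients of $\Pi$ show that $v$ and $1/v$ are integral over $\mathbb C[a^{\pm1},b,c]$. By (2) and (1), so are $w$ and $d$. The irreducible relation $F$ among $a,b,c,d$ therefore has the form

$$F=256\,a^k\cdot(\text{minimal polynomial of }d),\qquad \deg_dF\mid 9, \tag{3}$$

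where $k\ge0$ is the least exponent that clears denominators.

Let $P$ be the homogenization of $F$ in the moments, and let $N=\deg P$. Then $m_0\nmid P$ and $P(e^{\xi t+\eta t^2}M)=P(M)$. Give $m_j$ and $k_j$ weight $j$. All monomials of $F$ and $P$ have the same weight $W$.

## 3. The hyperplane at infinity

**Lemma 3.** *We have $\deg_dF=9$ and $N\le W-30$.*

*Proof.* Put $R(x,y,z)=P(t+xt^4+yt^5+zt^6)$. By invariance,

$$P\bigl(m_1t\,e^{\xi t+\eta t^2+xt^3+yt^4+zt^5}\bigr)=m_1^NR(x,y,z). \tag{4}$$

Since $m_0\nmid P$, we have $R\ne0$. It is homogeneous of weight $W-N$ when $x,y,z$ have weights $3,4,5$.

The series $\sinh\ell$, with $\ell=\sqrt B\,t(1+\rho t)$, lies in $X$. Moreover

$$\log\frac{\sinh\ell}{\sqrt B\,t}=\log(1+\rho t)+\frac{\ell^2}6-\frac{\ell^4}{180}+O(t^6).$$

Taking $B=\rho^{-1}-\rho^2$, we find that $R$ vanishes on the curve

$$x=\tfrac13,\qquad -180y=76\rho^4-32\rho+\rho^{-2},\qquad 45z=8\rho^5+2\rho^2-\rho^{-1}.$$

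For large $y$ there are six values of $\rho$. Four are large. They give values $z\sim8\rho^5/45$ of size $|y|^{5/4}$, which differ asymptotically by fourth roots of unity. Two are small. They give values $z\sim-1/(45\rho)$ of size $|y|^{1/2}$, which are asymptotically opposite.

These six values of $z$ are distinct, so $\deg_zR\ge6$. Hence $W-N\ge30$ and $\deg_dF\ge6$. Now apply (3). ∎

Thus $F=256a^k\prod(d-d_i)$ and $W=54+3k$. By integrality, this product formula specializes to every numerical $(a,b,c)$ with $a\neq0$. The $v_i$ are then the roots of $\Pi$ with multiplicity, and each pair $(v_i,w_i)$ satisfies (2).

## 4. The formula for $F$

### The bound $k\le5$

Regard the $v_i$ as Puiseux series in $a$, with $b,c$ generic. At $a=0$,

$$\Pi=v^3\,\Pi_0,\qquad \Pi_0=(2v^2+b)(2v^2+3b)^2+6c^2v .$$

So six roots have nonzero limits. By (2), the corresponding $w_i$ and $d_i$ have no pole.

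To find the other three, put $v=a^2u/(3b)$. Then

$$3a^{-6}\Pi=(u-1)(u^2+8u-24)+O(a),\qquad \frac wa=\frac{u-2}{u-4}+O(a).$$

Each of the three simple roots $u$ gives $d_i=O(a^{-2})$. For the root $u=1+O(a)$ we have $a-3w=O(a^2)$, so $d_i=O(a^{-1})$. Hence $k\le2+2+1=5$.

### The bound $k\ge5$

Define $H_j(\mu,\sigma)$ by $e^{\mu t+\sigma t^2/2}=\sum H_jt^j/j!$. Then

$$H_{j+1}=\mu H_j+j\sigma H_{j-1},\qquad H_3=\mu^3+3\mu\sigma,\qquad H_4=\mu^4+6\mu^2\sigma+3\sigma^2 .$$

The mixture $1+\lambda(e^{\mu t+\sigma t^2/2}-1)$ has cumulants $\lambda H_j+O(\lambda^2)$. So the lowest-degree form $F_{\rm low}$ of $F$ vanishes on the cone $C$ swept out by the vectors $\lambda(H_3,H_4,H_5,H_6)$.

On $C$ the recurrence gives $c=\mu b+4\sigma a$ and $d=\mu c+5\sigma b$. Hence

$$\mu=\frac{5bc-4ad}{\Delta},\qquad \sigma=\frac{bd-c^2}{\Delta},\qquad \Delta=5b^2-4ac .$$

With these values of $\mu,\sigma$, put $T=\Delta^4(aH_4-bH_3)$. This is a polynomial of degree 9 and weight 39. We need only the following parts of it:

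$$\begin{gathered}
T=256a^5d^4+(800a^3b^3-1920a^4bc)d^3+(\text{lower powers of }d),\\
T(0,b,c,d)=-375b^7cd-250b^6c^3,\qquad T(a,0,c,0)=48a^3c^6 .
\end{gathered} \tag{5}$$

The polynomial $T$ vanishes on $C$. Conversely, every zero of $T$ with $\Delta\ne0$ and $(c,d)\neq(0,0)$ lies on $C$, because $H_3$ and $H_4$ vanish together only at $\mu=\sigma=0$. By (5), $\Delta\nmid T$ and $T$ is not a proper power. So $T$ is the irreducible equation of $\overline C$, and it divides $F_{\rm low}$.

The quotient $F_{\rm low}/T$ has weight $15+3k$. Its degree is at most $k$, since $F$ contains $a^kd^9$. Thus $15+3k\le6k$, that is, $k\ge5$.

Therefore $k=5$, which proves the formula in Theorem 1. The quotient has weight 30 and degree at most 5, so it is a multiple of $d^5$. Comparing coefficients of $a^5d^9$ and using Lemma 3, we obtain

$$F_{\rm low}=d^5T,\qquad W=69,\qquad N\le39. \tag{6}$$

## 5. The degrees

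Write a monomial of $P$ as $\prod m_j^{e_j}$.

### Total degree

We have $P(1+t+m_6t^6/720)=F(2,-6,24,m_6-120)$. At $(a,b,c)=(2,-6,24)$,

$$f=2(v+1)^2(v-2),\qquad g=2(v+1)(v^2-v-8),\qquad h=4(v+1)^2(v+4),$$

$$\Pi=8(v+1)^6(v^3-6v^2+64).$$

The cubic is irreducible over $\mathbb Q$. Modulo 17 it has the root $v=-3$, which gives $w=-h/g\equiv1$ and $D\equiv13\not\equiv-120$. So $d_i\neq-120$ for its three roots.

Hence $P(1+t+m_6t^6/720)$ vanishes to some order $j\le6$ at $m_6=0$. The corresponding monomial of $P$ is divisible by $m_1^{69-6j}m_6^j$, so $N\ge69-5j\ge39$. By (6), $N=39$, and $m_1^{33}m_6^6$ occurs in $P$.

### The variables $m_0$, $m_1$, $m_6$

Since $k_j=m_j+(\text{terms of higher degree})$, (6) shows that the lowest degree in $P|_{m_0=1}$ is 14. So $\deg_{m_0}P=39-14=25$.

Every monomial satisfies $\sum(j-1)e_j=30$, so it has at least six factors of index $\ge2$. Thus $e_1\le33$, and $m_1^{33}m_6^6$ attains this bound.

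Lemma 3 gives $\deg_{m_6}P=9$.

### The variable $m_3$

The weight gives $e_3\le23$. The coefficient of $m_0^{16}m_3^{23}$ is $F(1,0,0,-10)$. At $(a,b,c)=(1,0,0)$, equations (2) become

$$2v^3=1-6w^2,\qquad 2w^3+2w^2+w-1=0 .$$

The cubic is irreducible over $\mathbb Q$. Modulo 5 it has the root $w=2$, which gives $v^3\equiv1$ and $D\equiv1\not\equiv-10$. So no $d_i$ equals $-10$, and $\deg_{m_3}P=23$.

### The variables $m_2$, $m_4$

**Lemma 4.** *Every monomial of $P$ has $E:=e_3+2e_4+3e_5+4e_6\ge3$.*

*Proof.* For quadratics $p,q$, the series $qe^p=\lim_{\theta\to0}(e^{p+\theta q}-e^p)/\theta$ lies in $X$. Take $p=\varepsilon\xi t+\varepsilon^2\eta t^2$ and let $\varepsilon\to0$. Then

$$(m_0,\ m_1,\ m_2,\ m_3/\varepsilon,\ m_4/\varepsilon^2,\ m_5/\varepsilon^3,\ m_6/\varepsilon^4)$$

has a limit, and the part of $P$ with least $E$ vanishes there. The first five coordinates of the limit are algebraically independent functions of $q,\xi,\eta$. So that part of $P$ involves $m_5$ or $m_6$. ∎

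If $e_2\ge33$, the other indices sum to at most 3, so $E\le1$. Hence $e_2\le32$. The weight gives $e_4\le17$.

To attain these bounds, set $a=0$ in the product formula. By Section 4, the three exceptional factors $d-d_i$, multiplied by $a^2,a^2,a$, have limits that do not involve $d$. In the other six factors, substitute $6w^2=-2v^3-bv$. This gives

$$F(0,b,c,d)=U(b,c)\prod_{\Pi_0(v)=0}\bigl(d-b^2/v+8bv+4v^3\bigr).$$

The polynomial $U$ has weight 33, so it is a combination of $b^7c$ and $b^2c^5$. By (5) and (6), $U=-375b^7c$. At $c=0$ the roots of $\Pi_0$ satisfy $v^2=-b/2$ or, doubly, $v^2=-3b/2$. Therefore

$$\frac{\partial F}{\partial c}(0,b,0,d)=-375\,b^7\,(d^2+32b^3)\bigl(d^2+\tfrac{32}3b^3\bigr)^2 .$$

This is nonzero at $(b,d)=(-3,30)$ and at $(b,d)=(1,0)$.

- The series $1+t^2/2+m_5t^5/120$ has $(a,b,c,d)=(0,-3,m_5,30)$. So $m_0^6m_2^{32}m_5$ occurs.
- The series $1+m_1t+t^4/24$ has $(a,b,c,d)=(0,1,-5m_1,0)+O(m_1^2)$. So $m_0^{21}m_1m_4^{17}$ occurs.

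Thus $\deg_{m_2}P=32$ and $\deg_{m_4}P=17$.

### The variable $m_5$

**Lemma 5.** *Every monomial $a^\alpha b^\beta c^\gamma d^\delta$ of $F$ has $2\alpha+\beta\ge6$.*

*Proof.* The Hermite polynomial $H_6$ vanishes for three distinct nonzero values of $\sigma/\mu^2$. Choose such a pair $(\mu,\sigma)$. The recurrence gives $H_4H_5\neq0$ and

$$H_3H_5/H_4^2=\theta:=\tfrac54(1+5\sigma/\mu^2).$$

Consider the mixture

$$1+\varepsilon^5\lambda\bigl(e^{\mu t/\varepsilon+(\sigma+\varepsilon\sigma')t^2/(2\varepsilon^2)}-1\bigr).$$

Its cumulants are $\varepsilon^{5-j}\lambda H_j(\mu,\sigma+\varepsilon\sigma')+O(\varepsilon^{10-j})$. So, as $\varepsilon\to0$,

$$(a/\varepsilon^2,\ b/\varepsilon,\ c,\ d)\longrightarrow\lambda\,(H_3,\ H_4,\ H_5,\ 15\sigma'H_4).$$

As $\lambda,\mu,\sigma'$ vary, these limits are dense in the hypersurface $a=\theta b^2/c$. The part of $F$ with least $2\alpha+\beta$ vanishes on three distinct hypersurfaces of this form. So it has degree at least 3 in $a$. ∎

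It follows that $3\alpha+4\beta\ge9$, so $5\gamma+6\delta\le60$. Since $c$ and $d$ are linear in $m_5$, we get $e_5\le\gamma+\delta\le12$. Only $a^3c^{12}$ can give equality.

By (5) and (6), the part of $F$ with $5\gamma+6\delta=60$ is $a^3(48c^6d^5+\omega c^{12})$ for some constant $\omega$. In (1), take $a=1$, $b=0$ and $v=-3\tau^2$, with $\tau\to\infty$ and $w\sim3\tau^3$. Then $c\sim18\tau^5$ and $d\sim108\tau^6$. So that part vanishes at $(a,c,d)=(1,18,108)$, which forces $\omega\ne0$. Hence $\deg_{m_5}P=12$.

This completes the proof of Theorem 1. ∎

## 6. The number 31154

Monomials of degree 39 and weight 69 correspond to partitions of 69 into at most 39 parts, each at most 6. Let $p(n)$ be the coefficient of $x^n$ in $\prod_{j=1}^6(1-x^j)^{-1}$. By the Gaussian binomial formula, the number of these monomials is

$$p(69)-\sum_{n=24}^{29}p(n)=36308-(532+612+709+811+931+1057)=31656 .$$

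Let $S$ be what remains after removing the four families below. We show that no member of these families occurs in $P$.

### (i) Partitions that cannot come from $F$: 466 monomials

Each $k_j$ has weight $j$ in the moments. So a partition occurring in $P$ arises from one occurring in $F$ by repeatedly splitting a part in two.

Put a partition in *cell* $(n,\delta)$ if it has $\delta$ sixes and $n-\delta$ fives. Its other parts form a partition of $L=69-5n-\delta$ into parts at most 4. Say that it obeys the bound $(I,J)$ if these other parts include at most $I$ fours and at least $J$ odd parts.

By (6) and Lemma 5, a monomial of $F$ in this cell satisfies

$$3\alpha+4\beta=L,\qquad \alpha+\beta\ge14-n,\qquad 2\alpha+\beta\ge6 .$$

It obeys the bound $(\beta,\alpha)$. Splitting a part of size at most 4 preserves the cell and the bound. The other splits act as follows.

| Split | New cell | New bound |
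|---|---|---|
| $6\to5+1$ | $(n,\delta-1)$ | $(I,J+1)$ |
| $5\to4+1$ or $3+2$ | $(n-1,\delta)$ | $(I+1,J+1)$ |
| $6\to4+2$ or $3+3$ | $(n-1,\delta-1)$ | $(I+1,J)$ |

Fill in the cells from top to bottom and from right to left, keeping the largest $I$ and the smallest $J$. This gives the next table. A dash marks a cell that cannot be reached, and no cell with $n\ge13$ can be reached. The bold number counts the partitions in the cell that violate the bound.

| $n\backslash\delta$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|---|
| 12 | (0,3) **8** | – | – | – | – | – | – | – | – | – |
| 11 | (2,2) **5** | (1,3) **10** | (0,4) **19** | (0,5) **17** | (0,4) **13** | (0,3) **8** | – | – | – | – |
| 10 | (4,1) **0** | (3,2) **6** | (2,3) **12** | (2,4) **17** | (2,3) **9** | (2,2) **5** | (1,3) **10** | (0,4) **19** | – | – |
| 9 | (6,0) **0** | (5,1) **0** | (4,2) **7** | (4,3) **11** | (4,2) **6** | (4,1) **0** | (3,2) **6** | (2,3) **12** | (1,4) **23** | (0,5) **33** |
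| 8 | (7,1) **0** | (7,0) **0** | (6,1) **0** | (6,2) **7** | (6,1) **0** | (6,0) **0** | (5,1) **0** | (4,2) **7** | (3,3) **14** | |

For example, cell $(11,0)$ has $L=14$. The violators are the four partitions of 14 into twos and fours, together with $4+4+4+1+1$.

The bold numbers sum to $8+72+78+98+28=284$.

The unreachable cells, including those with $\delta\ge10$, have $L$ in the ranges $0$–$4$, $0$–$8$, $3$–$8$ and $9$–$11$ for $n=13,12,11,10$ respectively. The numbers of partitions of $L=0,\dots,11$ into parts at most 4 are

$$1,1,2,3,5,6,9,11,15,18,23,27 .$$

So these cells contain $12+53+49+68=182$ partitions.

All $284+182=466$ excluded partitions have at most $n+L\le37$ parts, so they are among the 31656.

### (ii) Monomials with $E\le2$: 23 monomials

Lemma 4 excludes these. Their factor in $m_3,\dots,m_6$ is $1$, $m_3$, $m_3^2$ or $m_4$. Degree and weight give $2e_0+e_1=9+E$, so there are $5+6+6+6=23$ of them.

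### (iii) Monomials with $e_0=e_2=e_4=0$ and $e_6\in\{0,4\}$: 11 monomials

Set $m_0=m_2=m_4=0$ and $m_1=1$ in (4). Then $x=0$ and $z=m_6/720$, and $y$ does not involve $m_6$. Since $R$ has weight 30, $R(0,y,z)$ is a combination of $z^6$ and $y^5z^2$. So $e_6$ must be 2 or 6.

The equation $2e_3+4e_5+5e_6=30$ has 8 solutions with $e_6=0$ and 3 with $e_6=4$.

### (iv) One cancellation: 2 monomials

By (5) and (6), the coefficient of $m_6^8$ in $P|_{m_0=1}$ is

$$2304a^5(d-m_6)+800a^3b^3-1920a^4bc+\text{const}\cdot a^7 .$$

Here $d$ is linear in $m_4$, the coefficient of $m_4$ in $c$ is $-5m_1$, and

$$a=m_3-3m_1m_2+2m_1^3,\qquad b=m_4-4m_1a+2m_1^4-3m_2^2 .$$

So the coefficient of $m_4^2m_6^8$ is

$$2400a^3(b-m_4)+9600a^4m_1=2400\,a^3(2m_1^4-3m_2^2).$$

It contains neither $m_1m_3^4$ nor $m_1^2m_2m_3^3$. This excludes two monomials.

### The total

Family (i) has $n\ge8$. Family (iv) lies in cell $(8,8)$ and obeys its bound. Families (ii) and (iii) have $n\le7$, and every member of (iii) has $E\ge15$. So the four families are disjoint, and

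$$|S|=31656-466-23-11-2=31154 .$$

This proves Theorem 2. ∎

Combined with the machine count in [AFS], Theorem 2 shows that the support of $P$ is exactly $S$.
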